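\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Di}{\mathbb{D}}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\varphi}
\newcommand{\del}{\partial}
\newcommand{\mc}{\mathcal}
\newcommand{\bn}{\bar\nabla}
\newcommand{\av}[1]{\mathbf{M}\!\left[#1\right]}
\newcommand{\inpr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Optimal convergence of the IMCF perpendicular to the sphere]{Optimal convergence of the inverse mean curvature flow perpendicular to the sphere}
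\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Lambert and Scheuer, the inverse mean curvature flow takes strictly convex free boundary hypersurfaces of the unit ball in $\R^{n+1}$ to a flat disk in $C^{1,\beta}$. We determine the optimal norm and the exact rate of this convergence. For $2\le n\le 6$ it is smooth. For $n\ge7$ it holds in $C^\alpha$ for all $\alpha<\alpha_n=1+(n-1)/(n-2\sqrt{2n-2})$. It fails in $C^{\alpha_n}$ for all rotationally symmetric data, and for all data if $n\ge13$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $n\ge2$ and let $\Di\subset\R^n$ be the closed unit disk. We study embeddings $X(t,\cdot)\colon\Di\to\R^{n+1}$, $0\le t<T^*$, with images $M_t$, normal $N$ and mean curvature $H$, which meet the unit sphere from the inside and solve
\begin{subequations}\label{Flow}
\begin{align}
\dot X&=\frac1HN,\\
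X(t,\del\Di)&\subset\Sp^n,\\
\inpr{N}{X}&=0\quad\text{on }\del\Di.
\end{align}
\end{subequations}
Lambert and Scheuer \cite{LS} showed that for smooth and strictly convex $M_0$ the maximal time $T^*$ is finite and that the $M_t$ tend to a flat unit disk. More precisely, for $t$ near $T^*$ they are graphs of functions $\p(\cdot,t)\colon\Di\to\R$ in Moebius coordinates over this disk, cf.~Section~\ref{Notation}, and $\p\to0$ in $C^{1,\beta}(\Di)$ for all $\beta<1$.

For real $\alpha\ge1$ we write $C^\alpha=C^{k,\alpha-k}$, $k=\lfloor\alpha\rfloor$. For $n\ge7$ put
\begin{equation}
\gamma=\sqrt{2(n-1)},\qquad\beta_n=\frac{n-2\gamma}{n-1}\in(0,1),\qquad\alpha_n=1+\frac1{\beta_n}>2.
\end{equation}
Our main result identifies the best possible norm.

\begin{thm}\label{Main}
Let $M_0$ be a smooth, strictly convex embedded disk, which is perpendicular to $\Sp^n$ from the inside. Then the solution of \eqref{Flow} has the following properties as $t\to T^*$.
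\begin{enumerate}[(i)]
\item If $2\le n\le6$, then $\p\to0$ in $C^\infty(\Di)$.
\item If $n\ge7$, then $\p\to0$ in $C^\alpha(\Di)$ for every $\alpha<\alpha_n$.
\item If $n\ge13$, or if $n\ge7$ and $M_0$ is rotationally symmetric, then $\|\p\|_{C^{\alpha_n}(\Di)}\to\infty$.
\end{enumerate}
\end{thm}

In particular the curvature tends to zero uniformly in every dimension. We have $\alpha_7\approx84.57$, $\alpha_8\approx14.55$, $\alpha_9=9$ and $\alpha_n\to2$. Theorem~\ref{Main} follows from a description of the singularity at $T^*$. Let $u=u(x,t)$ be the Euclidean height of $M_t$ over the limit disk and put
\begin{equation}
\theta=\sqrt{2(T^*-t)},\qquad\tau=-\log\theta.
\end{equation}

\begin{thm}\label{Rates}
In the situation of Theorem~\ref{Main} one of the following alternatives holds.
\begin{enumerate}[(I)]
\item Along a subsequence of any sequence $t_j\to T^*$, $u/\theta$ converges smoothly to a positive, strictly convex solution of
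\begin{equation}\label{Stat}
\Delta U=\frac1U\quad\text{in }\Di,\qquad x\cdot DU=U\quad\text{on }\del\Di.
\end{equation}
In this case put $\rho=1$.
\item We have $n\ge7$ and $u/\theta$ converges uniformly to $U_*=|x|/\sqrt{n-1}$. In this case put $\rho=\theta^{\beta_n}\tau^{-3/(2\gamma)}$.
\end{enumerate}
In both cases, for $t$ near $T^*$ and every $\alpha\ge1$,
\begin{equation}\label{Rates1}
u\asymp\theta(\rho+|x|),\qquad H\asymp\frac{\theta}{\rho+|x|},\qquad\|\p\|_{C^\alpha(\Di)}\asymp\theta\rho^{1-\alpha}.
\end{equation}
Under the assumptions of Theorem~\ref{Main}\,(iii), alternative (II) holds.
\end{thm}

Here $\asymp$ means that the quotient lies between positive constants which do not depend on $x$ and $t$.

\begin{rem}
The range of norms in (i) and (ii) is thus optimal in every dimension, including the endpoint. We do not decide whether (I) can occur for non-symmetric data when $7\le n\le12$, and we do not prove that the limit in (I) is unique.
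\end{rem}

The convergence theorem of \cite{LS} has been applied to geometric inequalities \cite{LS2,PY} and to the construction of contracting transport maps \cite{AHZ}. Chai \cite{Chai} carried it over to balls in hyperbolic space, and Pan and Yang \cite{PY} to capillary boundaries and more general speeds. The best information on the curvature at time $T^*$ that we are aware of is $\int_{M_t}H^p\to0$ for $p<\infty$, proved in \cite{LS2}. For closed convex hypersurfaces of the sphere, the corresponding flow converges smoothly to an equator in all dimensions, by work of Gerhardt \cite{Ger}.

The dependence on the dimension comes from the equation $\Delta U=1/U$. Meadows \cite{Mea} observed that the cone $U_*$ is stable exactly for $n\ge7$ and excluded singular stable solutions for $n\le6$. In the stable case the tip of $u/\theta$ sharpens, and in the variable $\log|x|$ it travels like a Fisher--KPP front. The number $\beta_n$ is the critical speed, and the power of $\tau$ in $\rho$ is the analogue of Bramson's correction \cite{Bra}. For its proof we use the idea of Hamel, Nolen, Roquejoffre and Ryzhik \cite{HNRR} to compare with a linear Dirichlet problem in a moving frame. Other borrowed techniques are credited where they appear.

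The paper is organized as follows. Section~\ref{Notation} fixes the notation and Section~\ref{Eveq} contains the pointwise computations. In Section~\ref{Height} an entropy bounds the rescaled height and shows that its limits are weak solutions of \eqref{Stat}, either positive ones or cones. Section~\ref{Moebius} gives a scale invariant regularity estimate. In Section~\ref{Curv} we bound $H$ and use the strict convexity to decide which limits occur. The rates are derived in Section~\ref{Conv}.

\section{Setting and notation}\label{Notation}
We write $X=(x^0,x)\in\R\times\R^n$, $r=|x|$ and $m=n-1$. After a rotation the limit disk is $\{0\}\times\Di$ and it is approached from $\{x^0>0\}$. Up to a change of the parameter $\lambda$, the Moebius coordinates of \cite[Def.~5.1]{LS} are
\begin{equation}\label{Moeb}
x^0=\frac{\lambda(1+|\xi|^2)}{1+\lambda^2|\xi|^2},\qquad x=\frac{(1-\lambda^2)\xi}{1+\lambda^2|\xi|^2},\qquad(\xi,\lambda)\in\Di\times[0,1).
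\end{equation}
We use the following results from \cite[Thm.~1.1, Prop.~6.2, Prop.~6.6, Rem.~7.4]{LS}. The flow is smooth and strictly convex for $0<t<T^*$, and $H$ is bounded. For $t$ near $T^*$ we have $M_t=\{\lambda=\p(\xi,t)\}$, where $\p>0$ has vanishing normal derivative on $\del\Di$, decreases in $t$, is bounded in $C^2$ and tends to $0$ in $C^1$.

We only consider late times and use $t$ and $\tau$ interchangeably as time variables. A dot means $\del_t$, and $\del_\tau=\theta^2\del_t$. Positive constants $c$, $C$, $\e$ may depend on the solution and change from line to line.

The hypersurface $M_t$ is the graph of $u(\cdot,t)>0$ over a compact domain $\Omega_t\subset\Di$. The radial function $(1-\p^2)/(1+\p^2)$ of $\del\Omega_t$ tends to $1$ in $C^2(\Sp^{n-1})$, so $\Omega_t$ is strictly convex. Put
\begin{equation}
v=\sqrt{1+|Du|^2},\qquad\sigma=u-x\cdot Du.
\end{equation}
Then $N=(-1,Du)/v$ and $\inpr XN=-\sigma/v$. Thus $\sigma=0$ on $\del\Omega_t$. Since $D\sigma=-D^2u\,x$, we have $0<\sigma\le u(0,t)$ in the interior. We extend $u$ to $\R^n$ and define its asymptotic cone $h$ by
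\begin{equation}
u(x)=\max_{y\in\Omega_t}\big(\sigma(y)+Du(y)\cdot x\big),\qquad h(x)=\max_{y\in\Omega_t}Du(y)\cdot x.
\end{equation}
Both functions are convex, they agree on $\del\Omega_t$ and outside $\Omega_t$, and
\begin{equation}\label{Cone}
0\le h\le u,\qquad u(x+y)\le u(x)+h(y).
\end{equation}
On $\Sp^{n-1}$ we have $h=2\p/(1-\p^2)$, so both $h$ and $u$ decrease in $t$. The rescaled functions are $\tilde u=u/\theta$ and $\tilde h=h/\theta$. In $\Omega_t$ the flow reads
\begin{equation}\label{Graph}
\dot u=-\frac1G,\qquad G=\frac Hv=a^{ij}(Du)u_{ij},\qquad a^{ij}=\frac1{v^2}\Big(\delta_{ij}-\frac{u_iu_j}{v^2}\Big),
\end{equation}
where indices denote partial derivatives. Its linearization is
\begin{equation}
\mc J=G^2\del_t-a^{ij}\del_i\del_j-b^k\del_k,\qquad b^k=\frac{\del a^{ij}}{\del u_k}u_{ij}.
\end{equation}
As $D^2u$ is bounded, $|a^{ij}-\delta_{ij}|+|b^k|\le C|Du|\to0$.

Finally we identify $\Di\setminus\{0\}$ with the cylinder $(-\infty,0]\times\Sp^{n-1}$ by $s=\log r$. Let $\bn$ be the gradient of the product metric and $\Delta_S$ the Laplacian of $\Sp^{n-1}$. We set
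\begin{equation}
\mc D=\del_s^2+(n-4)\del_s+\Delta_S,\qquad\av{\phi}=(n-4)\int_{-\infty}^0e^{(n-4)s}\fint_{\Sp^{n-1}}\phi\,ds.
\end{equation}
The mean value $\mathbf M$ will only be used for $n\ge7$.

\section{Evolution equations and boundary derivatives}\label{Eveq}

\begin{lemma}\label{EvP}
Let $\Phi$ be a $C^2$ function on an open subset of $\R^{n+1}$. Then $P=\Phi(X)H$ satisfies
\begin{equation}
\dot P-\dive_{M_t}(H^{-2}\nabla P)=2\inpr{D\Phi}N-\frac1H\tr_{M_t}D^2\Phi-\frac{\|A\|^2}{H^2}P,
\end{equation}
and its outward conormal derivative on the boundary is $(\inpr{D\Phi}X-\Phi)H$.
\end{lemma}

\begin{proof}
By \cite[Lemmas~3.3 and~3.8]{LS}, $\dot H=-\Delta_{M_t}H^{-1}-\|A\|^2H^{-1}$, and the conormal derivative of $H$ is $-H$. The conormal is $X$. Now use
\[
\dive_{M_t}(H^{-2}\nabla P)=H^{-1}\Delta_{M_t}\Phi-\Phi\Delta_{M_t}H^{-1},\qquad\Delta_{M_t}\Phi=\tr_{M_t}D^2\Phi-H\inpr{D\Phi}N.\qedhere
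\]
\end{proof}

Note that $\|A\|\le H$ by convexity. If the conormal derivative vanishes at a boundary extremum, then the gradient vanishes there and the Hessian has the same sign as at an interior extremum. Such points therefore need no separate treatment.

\begin{lemma}\label{Sigma}
We have $\mc J\sigma=0$. If $x\in\del\Omega_t$ and $\xi\ne0$ is a vector with $D^2u(\xi,x)=0$, then
\begin{equation}\label{BoundHess}
x\cdot Du_{\xi\xi}>-u_{\xi\xi}.
\end{equation}
\end{lemma}

\begin{proof}
The functions $\lambda u(x/\lambda,t)$ solve \eqref{Graph}, and differentiation at $\lambda=1$ gives the first claim. On $\del\Omega_t$ we have $\sigma=0$ and $x\cdot D\sigma=-D^2u(x,x)<0$. So $D\sigma$ is an inward normal and $\xi$ is tangential. As $\Omega_t$ is strictly convex, $0>\sigma_{\xi\xi}=-u_{\xi\xi}-x\cdot Du_{\xi\xi}$.
\end{proof}

The next lemma allows us to bound the Hessian from below by multiples of
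\begin{equation}
\Pi=I-r^{-2}x\otimes x.
\end{equation}
As in Andrews' tensor maximum principle \cite{And}, the point is to extend the null vector suitably.

\begin{lemma}\label{Contact}
Let $x_0\in\Omega_{t_0}\setminus\{0\}$ and $\psi=e^g/r$, where $g$ is smooth near $(x_0,t_0)$ and $|\bn g|+|\bn^2g|\le\Lambda$. Suppose that $D^2u-\psi\Pi$ is nonnegative near $(x_0,t_0)$ for $t\le t_0$ and has a null vector at $(x_0,t_0)$. Then the following holds at this point.
\begin{enumerate}[(i)]
\item If $x_0\in\del\Omega_{t_0}$, then $g_s>0$.
\item If $x_0$ is an interior point and $\delta=|Du|+\psi$ is small in terms of $\Lambda$, then
\begin{equation}\label{Contact1}
\mc Dg+\Big(1-\frac2m\Big)|\bn g|^2-r^2G^2\dot g-m\le C(\Lambda)\delta.
\end{equation}
\end{enumerate}
The same holds for strictly convex solutions of $\dot u=-1/\Delta u$ on $\Di$ with $\sigma=0$ on $\del\Di$, without a smallness assumption and with right hand side $0$ in \eqref{Contact1}.
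\end{lemma}

\begin{proof}
Let $\xi$ be the null vector and $\eta=\Pi\xi$. Then $D^2u\,\xi=\psi\eta$, hence $\eta\ne0$ and $D^2u(\xi,x_0)=0$. In case (i), \eqref{BoundHess} gives
\[
0\ge x\cdot D\big(u_{\xi\xi}-\psi\Pi(\xi,\xi)\big)>-g_s\psi|\eta|^2.
\]

For (ii) let $a$ and $a'$ be the values of the matrices $(a^{ij}(Du))$ and $\del_\xi(a^{ij}(Du))$ at $(x_0,t_0)$. Then $|a'|\le C\psi|\eta|$. With the constant $\lambda=-G_\xi/G$ put
\[
\Xi(x)=\xi+\big(\lambda I+\tfrac12a'a^{-1}\big)(x-x_0),\qquad E=D^2u(\Xi,\Xi),\qquad\pi=\Pi(\Xi,\Xi).
\]
Let $Q=a'^{ij}u_{ij}=b^ku_{k\xi}$, so that $a^{ij}u_{ij\xi}=G_\xi-Q$. Differentiating \eqref{Graph} twice we find at $(x_0,t_0)$, up to terms bounded by $C\psi^2|\eta|^2$,
\begin{align*}
\mc Ju_{\xi\xi}&=2a'^{ij}u_{ij\xi}-2G_\xi^2/G,\\
\mc JE&=\mc Ju_{\xi\xi}-4\lambda(G_\xi-Q)-2a'^{ij}u_{ij\xi}-2\lambda^2G-4\lambda Q=-\frac2G(G_\xi+\lambda G)^2=0.
\end{align*}
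Write $\zeta=\xi-\lambda x_0=\eta+\beta x_0/r$. Since $\Pi x=0$, we may replace $\Xi$ by $\zeta+\frac12a'a^{-1}(x-x_0)$ in the definition of $\pi$. Thus at $x_0$, up to terms bounded by $C\psi|\zeta|^2$,
\[
\pi=|\eta|^2,\qquad rD\pi=-2\beta\eta,\qquad r^2\Delta\pi=2m\beta^2-2|\eta|^2,
\]
the first identity being exact. Moreover $r^2\Delta\psi=(\mc Dg+|\bn g|^2-n+3)\psi$. The function $E-\psi\pi$ is nonnegative for $t\le t_0$ and vanishes at $(x_0,t_0)$. Hence
\begin{align*}
0\ge\frac{r^2}\psi\mc J(E-\psi\pi)&\ge\big(\mc Dg+|\bn g|^2-r^2G^2\dot g-m\big)|\eta|^2\\
&\quad-4|\beta||\eta||\bn g|+2m\beta^2-C(\Lambda)\delta(|\eta|^2+\beta^2).
\end{align*}
Minimizing over $\beta$ gives \eqref{Contact1}. If $a^{ij}=\delta_{ij}$, no error terms occur.
\end{proof}

\section{Height estimates}\label{Height}
We use an analogue of Firey's entropy \cite{Fir}. Varying the reference plane plays the role which the choice of the origin has in the work of Guan and Ni \cite{GN}.

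\begin{prop}\label{Entropy}
We have $u+|Du|\le C\theta$ on $\Omega_t$. The function $q=uH/\theta^2$ satisfies
\begin{equation}\label{Diss}
\fint_{M_t}q=1+O(\theta^2),\qquad\int^\infty\fint_{M_t}\frac{(q-1)^2}q\,d\tau<\infty.
\end{equation}
\end{prop}

\begin{proof}
The function $R(t)=\max|Du|=\max_{\Sp^{n-1}}h$ decreases to $0$, and $u\le R$ on $\Omega_t$. From $H=\dive(Du/v)$ we get $\fint_{M_t}H\le CR$. The area element grows like $e^t$, so $\del_t$ commutes with $\fint_{M_t}$.

For $p\in\R^n$ with $|p|\le R(t)$ let $\Phi_p=x^0-p\cdot x$. At time $t$ and at all later times we have $|\Phi_p|\le2R(t)$ and $\inpr{D\Phi_p}N=-1+O(R(t)^2)$. By Lemma~\ref{EvP}, the derivative of $\fint\Phi_pH$ on $[t,T^*)$ is $-2+O(R(t)^2)$. This mean value tends to $0$ at $T^*$, so
\begin{equation}\label{Mean}
\fint_{M_t}\Phi_pH=\theta^2(1+O(R^2)).
\end{equation}
For $p=0$ we deduce $R\ge c\theta$. If $\Phi_p>0$ on $M_t$, Jensen's inequality and \eqref{Mean} give
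\begin{equation}\label{Mono}
\frac d{d\tau}\fint_{M_t}\log\frac{\Phi_p}\theta=1+\theta^2\fint_{M_t}\frac{\inpr{D\Phi_p}N}{\Phi_pH}\le CR^2.
\end{equation}

Fix $t_1$ and let $2p$ be a gradient of $u(\cdot,t_1)$ of length $R(t_1)$. For $t\le t_1$ we have $u\ge2p\cdot x$, hence $\Phi_p\ge\max(u/2,|p\cdot x|)$ on $M_t$. Integration of \eqref{Mono} yields, for $\tau\le\tau_1$,
\begin{equation}\label{Mono2}
\log\frac{R(t_1)}{\theta(t_1)}-C\le\fint_{M_{t_1}}\log\frac{\Phi_p}\theta\le\fint_{M_t}\log\frac{\Phi_p}\theta+C\int_\tau^{\tau_1}R^2\,d\tau'.
\end{equation}
Keep $t$ fixed. Since $R\to0$, we first obtain $R(t_1)\le C\theta(t_1)^{1/2}$. Therefore $\int^\infty R^2d\tau<\infty$, and \eqref{Mono2} improves this to $R\le C\theta$.

Now let $t_1\to T^*$ in \eqref{Mono2}. As $p\to0$ and $R\ge c\theta$, the entropy $\mc E=\fint_{M_t}\log\tilde u$ is bounded below. By \eqref{Mean}, $\fint q=1+O(\theta^2)$, and the identity in \eqref{Mono} gives
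\[
\frac{d\mc E}{d\tau}\le1-(1-C\theta^2)\fint_{M_t}\frac1q\le-\frac12\fint_{M_t}\frac{(q-1)^2}q+C\theta^2.
\]
This proves \eqref{Diss}.
\end{proof}

\begin{defn}
A \emph{profile} is a locally uniform limit $U$ of $\tilde u(\cdot,\tau_j)$ along a sequence $\tau_j\to\infty$. Its asymptotic cone $h_U=\lim\tilde h(\cdot,\tau_j)$ is the $1$-homogeneous extension of $U_{|\del\Di}$. We call $U$ a \emph{cone} if $U=h_U$. On the cylinder we put
\begin{equation}
w=\sqrt m\,\frac Ur,\qquad V=\frac{r^2}{U^2}=\frac m{w^2}.
\end{equation}
\end{defn}

By Proposition~\ref{Entropy}, the set $\mc O$ of profiles is a nonempty, compact and connected subset of $C^0(\Di)$.

\begin{lemma}\label{Profiles}
Let $\tilde u(\cdot,\tau_j)\to U$.
\begin{enumerate}[(i)]
\item We have $\tilde u(\cdot,\tau_j+\tau')\to U$ on $\Di$, uniformly for bounded $\tau'$.
\item We have $1/U\in L^1(\Di)$, and all Lipschitz functions $\phi$ satisfy
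\begin{equation}\label{Weak}
\int_\Di\Big(\frac\phi U+DU\cdot D\phi\Big)=\int_{\del\Di}U\phi.
\end{equation}
\item $U$ is either positive or a cone. In both cases $h_U\ge c|x'|$, where $x'$ is the orthogonal projection of $x$ to some $2$-plane.
\item If $U$ is a cone, then $\fint_{\Sp^{n-1}}V\in[m,\infty]$, and the value $m$ is only taken for $U=U_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{Diss} and the Cauchy--Schwarz inequality, the integral of $\fint(|q-1|+|q^{-1}-1|)$ over $[\tau,\tau+1]$ tends to $0$. Since $\del_\tau\tilde u=\tilde u(1-v/q)$ in $\Omega_t$ and $\tilde u$ is uniformly Lipschitz, (i) follows.

Multiply $q=\tilde u\dive(D\tilde u/v)$ by $\phi$ and integrate over $\Omega_t$ and $[\tau_j,\tau_j+1]$. The gradients of convergent convex functions converge almost everywhere, and the normal derivative of $\tilde u$ on $\del\Omega_t$ is $\tilde u+o(1)$. Hence
\[
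\int_\Di\big(\phi+DU\cdot D(\phi U)\big)=\int_{\del\Di}\phi U^2.
\]
So the convex set $\{U=0\}\cap\Di$ has no interior points and is a null set. Replace $\phi$ by $\phi/(U+\delta)$ to get
\[
\int_\Di\Big(\frac\phi{U+\delta}+\frac U{U+\delta}DU\cdot D\phi+\frac{\delta\phi|DU|^2}{(U+\delta)^2}\Big)=\int_{\del\Di}\frac{\phi U^2}{U+\delta}.
\]
The choice $\phi=1$ shows $1/U\in L^1$, and dominated convergence gives \eqref{Weak}.

For a unit vector $e$, \eqref{Weak} with $\phi=x\cdot e$ becomes $\int_\Di x\cdot e/U=0$. Suppose $h_U(-e)=0$. By \eqref{Cone}, $U$ is nondecreasing in the direction $e$. The vanishing of the integral then forces $U$ to be symmetric under reflection in $e^\perp$, so $h_U(e)=0$. Thus $Z=\{h_U=0\}$ is a linear subspace and $h_U\asymp\operatorname{dist}(\cdot,Z)$. If $U(0)>0$, convexity gives $Z=\{0\}$, and $U$ is positive. If $U(0)=0$, then $U=h_U$ by \eqref{Cone}, and $1/U\in L^1$ shows that $Z$ has codimension at least $2$. This proves (iii).

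For a cone, \eqref{Weak} says that $\Delta_Sw+mw=m/w$ weakly on $\Sp^{n-1}$. Testing with $1/(w+\delta)$ and letting $\delta\to0$ gives $\fint V=m+\fint|\bn\log w|^2$, which implies (iv).
\end{proof}

\section{Moebius coordinates and the scalar flow}\label{Moebius}
In the coordinates \eqref{Moeb}, the second fundamental form of $M_t$ is a positive multiple of $\p_{ij}+r_{ij}(\xi,\p,D\p)$, and the flow is the Neumann problem for
\begin{equation}\label{Scalar}
\dot\p=-\frac1{A^{ij}(\xi,\p,D\p)\p_{ij}+B(\xi,\p,D\p)},
\end{equation}
cf.~\cite[Cor.~5.3, Prop.~7.1]{LS}. The coefficients are smooth, $(A^{ij})$ is positive definite and the denominator is comparable to $H$. Since $\p=0$ describes a flat disk, $r_{ij}(\xi,0,0)=0$ and $B(\xi,0,0)=0$.

\begin{lemma}\label{Reg}
Let $\xi_1\in\Di$ and $0<\ell\le1$, and suppose that
\begin{equation}
u\le\Lambda\theta\ell,\qquad\Lambda^{-1}\theta\le\ell H\le\Lambda\theta
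\end{equation}
at all points of the flow with $|\xi-\xi_1|<\ell$ and $\tau_1-1\le\tau\le\tau_1$. Then at $(\xi_1,\tau_1)$, for all $j,k\ge0$,
\begin{equation}
|\del_\tau^jD_\xi^k\p|+|\del_\tau^jD_x^ku|\le C(j,k,\Lambda)\,\theta\ell^{1-k}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\hat\p(\xi,t)=(\ell\theta_1)^{-1}\p(\xi_1+\ell\xi,t_1+\theta_1^2t)$ for $|\xi|<1$ and $-1\le t\le0$. It solves an equation of the form \eqref{Scalar}, with denominator
\[
A^{ij}\hat\p_{ij}+\ell\theta_1^{-1}B,\qquad A^{ij},B\text{ evaluated at }(\xi_1+\ell\xi,\ell\theta_1\hat\p,\theta_1D\hat\p).
\]
As $B(\xi,0,0)=0$, the coefficients are smooth uniformly in $\ell$ and $\theta_1$, and so is the rescaled boundary. The denominator lies between positive constants. By the assumptions, Proposition~\ref{Entropy} and $\|A\|\le H$, the functions $\hat\p$, $D\hat\p$, $D^2\hat\p$ and $\del_t\hat\p$ are bounded.

Hence $\del_t\hat\p$ solves a linear, uniformly parabolic Neumann problem with bounded coefficients. It is locally H\"older continuous up to the boundary by the Krylov--Safonov estimate for oblique problems \cite[Ch.~VII]{Lie}. The elliptic Schauder estimates on the time slices now bound $D^2\hat\p$ in a spatial H\"older norm, and interpolation gives its H\"older continuity in time. The parabolic Schauder estimates \cite[Ch.~IV]{Lie} bound all higher derivatives. Scaling back gives the claim for $\p$, and the claim for $u$ follows from \eqref{Moeb}.
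\end{proof}

\section{Curvature estimates and convexity}\label{Curv}

\subsubsection*{Bounds for the mean curvature}
The first estimate below compares speed and displacement, as is done for contracting flows in \cite{AMZ}. The second one is of the type introduced by Tso \cite{Tso}. A related bound in terms of a supporting cone is due to Choi and Daskalopoulos \cite{CD}.

\begin{lemma}\label{HBounds}
\begin{enumerate}[(i)]
\item For $t_1<t$ and $x\in\Omega_t$ we have
\begin{equation}
\big(u(x,t_1)-u(x,t)\big)H(x,t)\le4(t-t_1).
\end{equation}
\item Let $x'$ be the projection of $x$ to a $2$-plane, $0<a\le\theta(\tau_1)$ and $0\le d\le a/(4n)$. If $h(x,\tau_1)\ge2a|x'|-d|x|$ for all $x$, then $(u+d)H\ge a^2/32$ at time $\tau_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $y\in\Omega_{t_1}$ let $\Phi=\sigma(y,t_1)+Du(y,t_1)\cdot x-x^0$. Then $\Phi\le0$ on $M_{t_1}$, $|D\Phi|\le2$ and $\inpr{D\Phi}X-\Phi\le0$. Lemma~\ref{EvP} and the maximum principle give $\Phi H\le4(t-t_1)$. Now maximize over $y$.

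(ii) Let $\Phi=x^0-a|x'|+d|X|$ and $P=\Phi H$. Since $u$ decreases in time, $\Phi>0$ and $\Phi\ge a|x'|$ on $M_t$ for $\tau\le\tau_1$. At points with $x'=0$ the function $P$ has a concave corner along a suitable curve in $M_t$ or $\del M_t$, so it has no minimum there. Elsewhere its conormal derivative vanishes by the homogeneity of $\Phi$, and
\[
-\tr_{M_t}D^2\Phi\ge\frac a{2|x'|}-\frac{nd}{|X|}\ge\frac a{4|x'|}\ge\frac{a^2}{4\Phi}.
\]
As $|D\Phi|\le3$, at a spatial minimum with $P\le a^2/32$ we get $\dot P\ge-6+a^2/(4P)-P>1$. The interval $[\tau_1-1,\tau_1]$ has length greater than $a^2$ in $t$, and the claim follows.
\end{proof}

\begin{cor}\label{Smooth}
Let $\tilde u(\cdot,\tau_j)\to U$. Then $U$ is smooth on $\Di\cap\{U>0\}$. On compact subsets of this set, intersected with $\Omega_t$, and for bounded $\tau-\tau_j$, all derivatives of $\tilde u$ converge to those of $U$. In particular $r^2G^2/\theta^2\to V$ there.
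\end{cor}

\begin{proof}
By Lemma~\ref{Profiles} we may apply Lemma~\ref{HBounds}\,(ii) with $a=c\theta$ and $d=a/(4n)$, and get $H\ge c\theta$. Since $u(x,\tau-1)-u(x,\tau)=\theta((e-1)U+o(1))$, Lemma~\ref{HBounds}\,(i) gives $H\le C\theta$ on the compact subsets in question. Now apply Lemma~\ref{Reg}.
\end{proof}

\subsubsection*{Positive profiles}

\begin{lemma}\label{Positive}
Let $U$ be a positive profile and $\sigma_U=U-x\cdot DU$. Then $\sigma_U>0$ in the interior of $\Di$, $D^2U>0$ on $\Di$ and
\begin{equation}\label{Large}
\max_{\del\Di}U^2\ge\frac6{35}>\frac16.
\end{equation}
\end{lemma}

\begin{proof}
$U$ is a smooth solution of \eqref{Stat}. The function $\sigma_U\ge0$ solves $\Delta\sigma_U+U^{-2}\sigma_U=0$, vanishes on $\del\Di$ and is positive at $0$. So it is positive in the interior, and Hopf's lemma gives $U_{rr}>0$ on $\del\Di$.

By the constant rank theorem of Korevaar and Lewis \cite{KL}, the Hessian of a convex solution of $\Delta U=F(U)$ has constant rank in a domain, provided $F>0$ and $1/F$ is convex. Since $U_r>0$ on $\del\Di$, the image of $DU$ contains a neighbourhood of $0$. By Sard's theorem the rank is $n$ in the interior. A null vector $\xi$ at a boundary point would satisfy $x\cdot DU_{\xi\xi}>0$ by the proof of \eqref{BoundHess}, which contradicts the convexity.

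By \eqref{Cone}, $|DU|\le\max_{\del\Di}U$. If \eqref{Large} were false, then
\[
(\Delta+U^{-2})U^{-5/2}=\tfrac{35}4U^{-9/2}\big(|DU|^2-\tfrac6{35}\big)<0.
\]
This is impossible at the interior maximum of $\sigma_UU^{5/2}$.
\end{proof}

\begin{prop}\label{NoPositive}
There is no positive profile if $n\ge13$, and no rotationally symmetric one if $n\ge7$.
\end{prop}

\begin{proof}
A rotationally symmetric positive profile satisfies $1/U=U_{rr}+mU$ on $\del\Di$. So $U^2\le1/m$ there, which contradicts \eqref{Large} if $n\ge7$.

Now let $n\ge13$ and let $U$ be any positive profile. Put $k=m/(m-2)\le6/5$. We first claim that
\begin{equation}\label{Poinc}
\av{(V-m)\phi^2}\le k\,\av{|\bn\phi|^2}
\end{equation}
for all bounded Lipschitz functions $\phi$ on the cylinder. Let $\lambda_1$ be the largest eigenvalue of $k\mc D+V-m$ on $[-s_0,0]\times\Sp^{n-1}$, with a Dirichlet condition at $-s_0$ and a Neumann condition at $0$, and let $\phi_1>0$ be the eigenfunction. Choose $c$ maximal with $D^2U\ge c\,r^{-1}\phi_1^k\,\Pi$ on this annulus. Since $D^2U>0$, there is a null vector at a point where $\phi_1>0$. We apply the last statement of Lemma~\ref{Contact} to the solution $\theta U$ and to $g=\log(c\theta\phi_1^k)$. It shows that the point is interior and that
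\[
\lambda_1=\mc Dg+k^{-1}|\bn g|^2+V-m\le0.
\]
As $s_0$ is arbitrary, \eqref{Poinc} follows by a cut-off argument.

On the cylinder, \eqref{Stat} reads
\begin{equation}\label{Cyl}
\mc Dw+4w_s+mw=\frac mw,\qquad w_s(0,\cdot)=0.
\end{equation}
Put $\omega=-w_s/w=\sigma_U/U$, which is positive for $s<0$. The function $w$ and its derivatives are $O(e^{-s})$, so there are no boundary terms at $-\infty$ in what follows. Dividing \eqref{Cyl} by $w$ and integrating, we get
\begin{equation}\label{Id1}
\av{V-m}=\av{|\bn\log w|^2-4\omega}.
\end{equation}
The function $\zeta=\omega w=-w_s$ solves $\mc D\zeta+4\zeta_s+(m+V)\zeta=0$, and at $s=0$ we have $\zeta=0$ and $\zeta_s\le0$. Thus $\av{\mc D\zeta}\le0$ and $\av{\zeta_s}=-(n-4)\av\zeta$. It follows that $\av{V\zeta}\ge(3n-15)\av\zeta\ge2m\av\zeta$, that is,
\begin{equation}\label{Id2}
\av{\omega(2w-w^{-1})}\le0.
\end{equation}

Let $z=(1-w^2)_+$ and $\phi=1+0.45z$. On $\{w<1\}$ we have $V-m=mz/w^2$, $k|\bn\phi|^2\le w^4|\bn\log w|^2$ and $1-w^4=z(2-z)$. So \eqref{Poinc} and \eqref{Id1} give
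\[
\av{0.9\,mz^2(1+0.225z)w^{-2}+z(2-z)\omega^2-4\omega}\le0.
\]
Multiply by $0.18$, add \eqref{Id2}, and estimate the first two terms by the inequality of the arithmetic and geometric mean, using $m\ge12$. The result is
\begin{equation}\label{Id3}
\av{\frac\omega w\big(zS(z)-(1+0.72w-2w^2)\big)}\le0,
\end{equation}
where $S(z)=\sqrt{1.399\,z(2-z)(1+0.225z)}$.

We show that the bracket is positive, which contradicts \eqref{Id3}. This is clear for $w\ge1$. For $w<1$ we use $0.72w\le0.26+0.5w^2$ and obtain
\[
1+0.72w-2w^2\le1.5z-0.24\le z\min(0.3+1.5z,\ 0.9+0.375z).
\]
The middle expression is negative for $z<4/25$. The function $S$ is concave on $[0,1]$, and the minimum is piecewise linear with its corner at $8/15$. So it suffices to compare the two at $z=4/25$, $8/15$ and $1$. There the minimum equals $0.54$, $1.1$ and $1.275$, whereas $S$ exceeds $0.65$, $1.107$ and $1.309$.
\end{proof}

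\subsubsection*{Conical profiles}
Let $\mu$ be a positive, bounded and continuous function of $\tau$. We say that $\mu$ \emph{grows at} a profile $U$ if there are $c,\e>0$ with the following property: whenever $\tilde u(\cdot,\tau_j)\to U$ and $L_1<L_2$, we have
\begin{equation}\label{Grow}
\mu(\tau_j+L_2)\ge ce^{\e(L_2-L_1)}\mu(\tau_j+L_1)\quad\text{for all large }j.
\end{equation}

\begin{lemma}\label{Record}
Suppose that $\mu$ grows at every conical profile, and that $\liminf\mu(\tau_j)>0$ whenever $\tilde u(\cdot,\tau_j)$ converges to a positive profile. Then all profiles are positive.
\end{lemma}

\begin{proof}
If there is a conical profile, then $\liminf_{\tau\to\infty}\mu=0$, by \eqref{Grow} and the boundedness of $\mu$. So we can choose $\tau_j\to\infty$ with $\mu(\tau_j)=\min_{\tau\le\tau_j}\mu\to0$, such that $\tilde u(\cdot,\tau_j)$ converges. The limit must be a cone. But then \eqref{Grow} with $L_2=0$ and large $-L_1$ contradicts the choice of $\tau_j$.
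\end{proof}

\begin{prop}\label{Low}
If $2\le n\le6$, all profiles are positive.
\end{prop}

\begin{proof}
On the annulus $-1-4\pi\le s\le-1$ let $F=e^{-(n-2)s/2}\sin^2\frac{s+1}4$. Then
\begin{equation}\label{Sine}
F''+(n-2)F'+\frac{(n-2)^2+1}4F=\frac18e^{-(n-2)s/2}.
\end{equation}
Let $\mu(\tau)$ be the largest number with $\sigma\ge\mu\theta F$ on this annulus. It is positive, bounded and continuous. By Corollary~\ref{Smooth} and Lemma~\ref{Positive} it stays away from zero along sequences with a positive profile.

Let $U$ be a cone. For $2\le n\le6$ we have $m>((n-2)^2+1)/4$. By Lemma~\ref{Profiles}\,(iv) there are $\e>0$ and $V_1\in C^\infty(\Sp^{n-1})$, supported in $\{w>0\}$, such that $0\le V_1\le(1-2\e)V$ and $\fint V_1\ge((n-2)^2+1)/4$. Solve $\Delta_S\chi=\fint V_1-V_1$ and put $\Psi=Fe^\chi$. By \eqref{Sine}, $r^2\Delta\Psi+V_1\Psi\ge c>0$ on the closed annulus. For $L_1\le\tau-\tau_j\le L_2$ and large $j$, Corollary~\ref{Smooth} gives $(1-\e)r^2G^2/\theta^2\ge V_1$. Hence
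\[
r^2\mc J(\theta^{1-\e}\Psi)\le-\theta^{1-\e}\big(V_1\Psi+r^2\Delta\Psi+o(1)\big)<0.
\]
Since $\mc J\sigma=0$ and $\chi$ is bounded, the comparison principle yields \eqref{Grow}. Now apply Lemma~\ref{Record}.
\end{proof}

\begin{prop}\label{High}
If $n\ge7$, then either all profiles are positive or $\mc O=\{U_*\}$.
\end{prop}

\begin{proof}
By \eqref{Large}, no positive profile is close to $U_*$. A cone close to $U_*$ satisfies
\[
\Delta_S(w-1)+m(1+w^{-1})(w-1)=0,
\]
where the coefficient is uniformly close to $2m$. This number lies strictly between the consecutive eigenvalues $m$ and $2m+2$ of $-\Delta_S$, so $w=1$. As $\mc O$ is connected, either $\mc O=\{U_*\}$ or $U_*\notin\mc O$. Assume the latter.

Let $\mu(\tau)$ be the largest number with $D^2u\ge\mu\theta r^2\Pi$ on $\Omega_t$. It is positive and continuous, and it is bounded because $|Du|\le C\theta$. By Corollary~\ref{Smooth} and Lemma~\ref{Positive} it stays away from zero along sequences with a positive profile.

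Let $U\ne U_*$ be a cone. By Lemma~\ref{Profiles}\,(iv) there are $\e>0$ and a smooth function $V_1$ on the cylinder, with compact support in $\{w>0\}$, such that $0\le V_1\le(1-2\e)V$ and $\av{V_1}>m$. Since $3(n-4)>m$, we can choose a smooth function $\Theta(s)$ with $\inf\Theta>m$, $\av\Theta<\av{V_1}$ and $\Theta=3(n-4)$ near $-\infty$. There is a solution of
\begin{equation}
\mc Dg=\Theta-V_1,\qquad g_s(0,\cdot)=\frac{\av{\Theta-V_1}}{n-4}<0,
\end{equation}
for which $g-3s$ and its derivatives are bounded. Indeed, the spherical mean of $g$ is found by two integrations. The remaining part solves a coercive Neumann problem in the weighted space $H^1$, and near $-\infty$ it is a series of spherical harmonics with exponentially decaying coefficients.

For $L_1\le\tau-\tau_j\le L_2$ put
\[
\psi=c\,\mu(\tau_j+L_1)\,e^{\e(\tau-\tau_j-L_1)}\,\theta\,\frac{e^g}r.
\]
Since $e^g/r\asymp r^2$, we can fix $c=c(g)$ such that $D^2u>\psi\Pi$ at the initial time. Let $j$ be large and consider a first point where this strict inequality fails. It is not the origin, where $\psi\Pi$ vanishes. By Lemma~\ref{Contact}\,(i) it does not lie on $\del\Omega_t$. Lemma~\ref{Contact}\,(ii) and Corollary~\ref{Smooth} then give
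\[
o(1)\ge\mc Dg+(1-\e)r^2G^2/\theta^2-m\ge\Theta-m,
\]
a contradiction. Thus $\mu$ grows at $U$, and Lemma~\ref{Record} applies.
\end{proof}

\section{Convergence to a flat disk}\label{Conv}
Up to and including Proposition~\ref{Tip} we assume $n\ge7$ and $\mc O=\{U_*\}$, and we put $\rho=e^{-\beta_n\tau}\tau^{-3/(2\gamma)}$. By Corollary~\ref{Smooth}, $\tilde u$ and $\tilde h$ converge smoothly to $U_*$ away from the origin. Lemma~\ref{HBounds}\,(ii) with $d=0$ gives
\begin{equation}\label{HLower}
uH\ge c\theta^2.
\end{equation}
For functions $z=z(s,\tau)$ we write
\begin{equation}
\mc Lz=z_\tau-\frac1m(z_{ss}+nz_s)-2z,\qquad|z|_2=|z|+|z_s|+|z_{ss}|.
\end{equation}
This is the linearization of the rescaled flow at $U_*$, in the sense that
\begin{equation}\label{Lin}
\Big(\del_t-\frac{r^2}{m\theta^2}\Delta\Big)(\theta rz)=\frac r\theta\,\mc Lz.
\end{equation}

\begin{lemma}\label{Round}
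Let $Y=(u-h)/(\theta r)$ and $\delta(\tau)=\|\tilde h-U_*\|_{C^2(\Sp^{n-1})}+\theta^2$.
\begin{enumerate}[(i)]
\item If $z$ touches $Y$ from above for the first time at an interior point $x\ne0$ of $\Omega_t$, then $\mc Lz\le C\delta|z|_2$ at this point.
\item We have $\delta\le Ce^{-\e\tau}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $G_h=a^{ij}(Dh)h_{ij}=\sqrt m\,\theta r^{-1}(1+O(\delta))$. The function $u-h\ge0$ vanishes to first order on $\del\Omega_t$. So there we have $\dot h=\dot u$ and $D^2u\ge D^2h$, hence $\dot h\ge-1/G_h$. By homogeneity the last inequality holds for all $x\ne0$. Thus
\[
\del_t(u-h)\le\frac1{G_h}-\frac1G\le\frac{G-G_h}{G_h^2}\le\frac{a^{ij}(Du)(u-h)_{ij}+C\theta^2r^{-1}|D(u-h)|}{G_h^2},
\]
and (i) follows from \eqref{Lin}.

(ii) Since $n^2>8m$, the function $z=Ke^{-\e\tau-ns/2}$ satisfies $\mc Lz\ge c|z|_2$ for small $\e$. We have $Y=0$ on $\del\Omega_t$ and $Y\le C/r$. As $\delta\to0$, (i) shows $Y\le z$ for large $K$. By interpolation $|D^2(\tilde u-\tilde h)|\le Ce^{-\e\tau}$ on $\del\Omega_t$. The identity $\dot h=-1/G$ on $\del\Omega_t$ therefore gives $\del_\tau\tilde h=\tilde h-1/\Delta\tilde h+O(e^{-\e\tau})$ on $\Sp^{n-1}$. For $\chi=\sqrt m\,\tilde h-1$ this means
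\[
\chi_\tau=\big(\tfrac1m\Delta_S+2\big)\chi+R,\qquad\|R\|\le C\|\chi\|_{C^2}^2+Ce^{-\e\tau}\le C\|\chi\|^{3/2}+Ce^{-\e\tau}.
\]
Here $\|\cdot\|$ is the norm of $L^2(\Sp^{n-1})$ and we used interpolation again. The eigenvalues of the linear part are $2,1,-2/m,\dots$. We integrate the stable modes forward from a large time $\tau_1$, and the unstable modes backward from $\infty$. For $\e<2/m$ this gives
\[
\|\chi(\tau)\|\le C(\tau_1)e^{-\e\tau}+C\sup_{\tau'\ge\tau_1}\|\chi\|^{1/2}\int_{\tau_1}^\infty e^{-\frac2m|\tau-\tau'|}\|\chi(\tau')\|\,d\tau'.
\]
If $\tau_1$ is large, the integral operator on the right has norm at most $1/2$ both on $L^\infty$ and on $e^{-\e\tau}L^\infty$. Iteration yields $\|\chi\|\le Ce^{-\e\tau}$, and (ii) follows by interpolation.
\end{proof}

We pass to the moving variable $y=s-\log(R\rho)$, where $R\ge1$ is a constant. Since $\gamma^2=2m$ and $m\beta_n=n-2\gamma$,
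\begin{equation}\label{Frame}
\mc L\big(e^{-\gamma y}p(y,\tau)\big)=e^{-\gamma y}\mc Pp,\qquad\mc Pp=p_\tau-\frac1mp_{yy}-\frac3{2\tau}p+\frac3{2\gamma\tau}p_y.
\end{equation}

\begin{lemma}\label{Barriers}
Let $\eta=y\sqrt{m/\tau}$. There are smooth functions $p^\pm(y,\tau)$, $y\ge0$, such that for large $\tau$
\begin{equation}
\pm\mc Pp^\pm\ge c\tau^{-3/4}(1+\eta)^{-4},\qquad|p^\pm|_2\le C\min\big(1+y,\ \tau^{1/2}(1+\eta)^{-4}\big).
\end{equation}
Moreover $p^\pm(0,\tau)=0$, $p^+>0$ for $y>0$, $p^-<0$ for $\eta=\log\tau$, and $p^\pm\to\sqrt m\,y$ in $C^1_{\mathrm{loc}}$ as $\tau\to\infty$.
\end{lemma}

\begin{proof}
With $\mc Ng=-g''-\frac\eta2g'-\frac54g$ we have
\[
\mc P(\tau^ag(\eta))=\tau^{a-1}\big(\mc Ng+(a-\tfrac14)g\big)+\frac{3\sqrt m}{2\gamma}\tau^{a-3/2}g'.
\]
The function $g_0=\eta e^{-\eta^2/4}$ satisfies $\mc Ng_0=-g_0/4$. Let $g_*$ be smooth, equal to $-\eta^2$ near $0$ and to $\eta^{-4}$ for large $\eta$. Then $\mc Ng_*\ge c(1+\eta)^{-4}$ near $0$ and near $\infty$. For large $K$, the function $g_1=g_*-Kg_0$ satisfies such an inequality on all of $[0,\infty)$. Put
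\[
p^\pm=\tau^{1/2}g_0(\eta)\pm\tau^{1/4}g_1(\eta).
\]
Then $\mc Pp^\pm=\pm\tau^{-3/4}\mc Ng_1+O(\tau^{-1}(1+\eta)^{-4})$. The positivity of $p^+$ follows from $g_1\ge-Cg_0$, and the other properties can be read off from the definition.
\end{proof}

\begin{prop}\label{Tip}
We have $u(0,t)\asymp\theta\rho$.
\end{prop}

\begin{proof}
(i) \emph{The upper bound.} Let $R=1$ and $z=Ke^{-\gamma y}p^+$ on $\{y\ge1\}\cap\Omega_t$. Fix a large initial time and let $K$ be so large that $z>Y$ at this time. There is no contact on $\del\Omega_t$, where $Y=0$. There is no first contact in the interior either, because $\mc Lz\ge c\tau^{-5/4}|z|_2$ contradicts Lemma~\ref{Round}.

At $y=1$ we have $z\ge cK$ and $-z_s/z\to\gamma-1>2$. On the other hand $-Y_s=Y-\del_r(\tilde u-\tilde h)\le Y+C$. A first contact at $y=1$ would give
\[
2z\le-z_s\le-Y_s\le z+C,
\]
which is false for large $K$. Hence $Y\le z$. In particular $\tilde u\le C\rho$ on the sphere $\{y=1\}$, and by convexity $\tilde u(0,\tau)\le C\rho$.

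(ii) \emph{The coefficients of $\mc J$.} By (i) and \eqref{Cone}, $0\le\tilde u-\tilde h\le C\rho$. So if $r/\rho$ is large, we have $u\asymp\theta r$ and $u(x,\tau-1)-u(x,\tau)\ge c\theta r$. Lemma~\ref{HBounds}\,(i) and \eqref{HLower} give $H\asymp\theta/r$ there, and Lemma~\ref{Reg} with $\ell=|\xi|/2$ gives $|D^k\tilde u|\le C_kr^{1-k}$. By Lemma~\ref{Round}\,(ii) and $e^{-\tau}\le\rho\le\rho/r$,
\[
|\tilde u-U_*|\le C(\rho+re^{-\e\tau})\le Cr(\rho/r)^\e.
\]
Interpolation on annuli now yields constants $R_0$, $C$ and $\e$, which we keep fixed, such that
\begin{equation}\label{Coeff}
\Big|\frac{rG}\theta-\sqrt m\Big|+|a^{ij}-\delta_{ij}|+|b^k|\le C\Big(\frac\rho r\Big)^\e\qquad\text{for }R_0\rho\le r\le\tfrac12.
\end{equation}

(iii) \emph{The lower bound.} Let $R\ge R_0$ and consider the region $0\le\eta\le\log\tau$. For large $\tau$ it lies in the range of \eqref{Coeff}, since $\rho$ decays exponentially. Put
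\[
p=p^-+e^{-\e y/2}-1,\qquad z=e^{-\gamma y}p.
\]
Then $z\le0$ on both boundary components and $|p|_2\le C(1+y)$. For large $\tau$,
\[
\mc Pp\le-c\tau^{-3/4}(1+\log\tau)^{-4}-\frac{\e^2}{4m}e^{-\e y/2}+\frac C\tau\le-\frac{\e^2}{4m}e^{-\e y/2}.
\]
From \eqref{Lin}, \eqref{Frame} and \eqref{Coeff} we obtain
\[
\frac{\theta e^{\gamma y}}{rG^2}\,\mc J(\theta rz)\le-\frac{\e^2}{4m}e^{-\e y/2}+CR^{-\e}e^{-\e y}(1+y)<0,
\]
once $R$ is fixed large enough. Since $\sigma>0$ and $\mc J\sigma=0$, the comparison principle gives $\sigma\ge c\theta rz$ in this region for all large $\tau$. At $y=1$ we have $z\ge c$ and $r\asymp\rho$. Thus $u(0,t)\ge\max\sigma\ge c\theta\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Rates}]
By Propositions~\ref{Low} and~\ref{High}, either all profiles are positive, or $n\ge7$ and $\mc O=\{U_*\}$. Rotational symmetry is preserved by the flow, so Proposition~\ref{NoPositive} excludes the first case under the assumptions of Theorem~\ref{Main}\,(iii).

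In the first case, Corollary~\ref{Smooth} and Lemma~\ref{Positive} give (I). Since every sequence of times has a subsequence with a positive smooth limit, we also get $u\asymp\theta$ and $H\asymp\theta$.

In the second case we have (II). Proposition~\ref{Tip}, $\tilde u\ge\tilde h\ge cr$ and $|D\tilde u|\le C$ imply $u\asymp\theta(\rho+r)$. As $\rho$ is decreasing, there is a constant $L$ with $u(x,\tau-L)\ge2u(x,\tau)$. Lemma~\ref{HBounds}\,(i) gives $uH\le C\theta^2$, and together with \eqref{HLower} we obtain $H\asymp\theta/(\rho+r)$.

In both cases Lemma~\ref{Reg} now applies at every point, with $\ell=(\rho+|\xi|)/4$. It shows $\|\p\|_{C^\alpha}\le C_\alpha\theta\rho^{1-\alpha}$ for integers $\alpha\ge1$, and by interpolation for all real $\alpha\ge1$. Conversely,
\[
\|\p\|_{C^2}\ge c\max H\ge c\theta\rho^{-1}.
\]
For $\alpha\ne2$ the lower bound follows by interpolating $C^2$ between $C^\alpha$ and one of the spaces $C^1$ and $C^3$.
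\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
In case (I), which always holds for $n\le6$, every $C^\alpha$-norm of $\p$ is $O(\theta)$. In case (II), \eqref{Rates1} reads
\begin{equation}
\|\p\|_{C^\alpha(\Di)}\asymp\theta^{\beta_n(\alpha_n-\alpha)}\,|\log\theta|^{\frac{3(\alpha-1)}{2\gamma}}.
\end{equation}
This tends to $0$ if $\alpha<\alpha_n$ and to $\infty$ if $\alpha\ge\alpha_n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{And}
Ben Andrews, \emph{Pinching estimates and motion of hypersurfaces by curvature functions}, J. Reine Angew. Math. \textbf{608} (2007), 17--33.

\bibitem{AMZ}
Ben Andrews, James McCoy, and Yu Zheng, \emph{Contracting convex hypersurfaces by curvature}, Calc. Var. Partial Differ. Equ. \textbf{47} (2013), 611--665.

\bibitem{AHZ}
Shrey Aryan, Bang-Xian Han, and Zhuo-Nan Zhu, \emph{Contracting transport maps on Riemannian manifolds}, preprint, 2026, arXiv:2607.27711.

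\bibitem{Bra}
Maury Bramson, \emph{Convergence of solutions of the Kolmogorov equation to travelling waves}, Mem. Amer. Math. Soc. \textbf{44} (1983), no.~285.

\bibitem{Chai}
Xiaoxiang Chai, \emph{Inverse mean curvature flow with a free boundary in hyperbolic space}, 2022, arXiv:2203.08467.

\bibitem{CD}
Beomjun Choi and Panagiota Daskalopoulos, \emph{Evolution of noncompact hypersurfaces by inverse mean curvature}, Duke Math. J. \textbf{170} (2021), 2755--2803.

\bibitem{Fir}
William Firey, \emph{Shapes of worn stones}, Mathematika \textbf{21} (1974), 1--11.

\bibitem{Ger}
Claus Gerhardt, \emph{Curvature flows in the sphere}, J. Differ. Geom. \textbf{100} (2015), 301--347.

\bibitem{GN}
Pengfei Guan and Lei Ni, \emph{Entropy and a convergence theorem for Gauss curvature flow in high dimension}, J. Eur. Math. Soc. \textbf{19} (2017), 3735--3761.

\bibitem{HNRR}
Fran\c{c}ois Hamel, James Nolen, Jean-Michel Roquejoffre, and Lenya Ryzhik, \emph{A short proof of the logarithmic Bramson correction in Fisher--KPP equations}, Netw. Heterog. Media \textbf{8} (2013), 275--289.

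\bibitem{KL}
Nicholas Korevaar and John Lewis, \emph{Convex solutions of certain elliptic equations have constant rank Hessians}, Arch. Ration. Mech. Anal. \textbf{97} (1987), 19--32.

\bibitem{LS}
Ben Lambert and Julian Scheuer, \emph{The inverse mean curvature flow perpendicular to the sphere}, Math. Ann. \textbf{364} (2016), 1069--1093. Statements are numbered as in the preprint arXiv:1410.5359.

\bibitem{LS2}
Ben Lambert and Julian Scheuer, \emph{A geometric inequality for convex free boundary hypersurfaces in the unit ball}, Proc. Amer. Math. Soc. \textbf{145} (2017), 4009--4020.

\bibitem{Lie}
Gary Lieberman, \emph{Second order parabolic differential equations}, World Scientific, 1996.

\bibitem{Mea}
Alexander Meadows, \emph{Stable and singular solutions of the equation $\Delta u=1/u$}, Indiana Univ. Math. J. \textbf{53} (2004), 1681--1703.

\bibitem{PY}
Shujing Pan and Bo Yang, \emph{Inverse curvature flows for capillary hypersurfaces in the unit ball}, preprint, 2025, arXiv:2507.12097.

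\bibitem{Tso}
Kaising Tso, \emph{Deforming a hypersurface by its Gauss--Kronecker curvature}, Comm. Pure Appl. Math. \textbf{38} (1985), 867--882.

\end{thebibliography}

\end{document}
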